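\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Transverse pinning in the moving glass equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moving glass equation describes the transverse displacement of a periodic elastic structure that is dragged over a random substrate. Giamarchi and Le~Doussal predicted that in dimensions two and three arbitrarily weak disorder blocks a small transverse force, whatever the dragging velocity. We disprove this prediction. If the random-phase disorder is bounded and the velocity exceeds an explicit value, then every nonzero transverse force produces ballistic motion, at a speed comparable to the force. This holds in every dimension $d\ge2$, on the lattice and in the continuum.

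On the lattice we also determine what does cause pinning. The critical force lies between two tail integrals of the amplitude of the disorder. For Gaussian disorder of strength $\eps$ its logarithm is of order $-\eps^{-2}$, whereas a critical force of order $\eps^4$ was predicted in the plane. If the amplitude can be arbitrarily small, the critical force is positive exactly when the amplitude can also exceed the threshold for absolute instability.

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification.} 35R60, 60K37, 82C44.

\smallskip\noindent
{\bf Key words and phrases.} Moving glass, transverse critical force, pinning, random environment, tilt symmetry, supersolutions
\end{abstract}

\section{Introduction}

This paper concerns a periodic elastic structure, such as the vortex lattice of a superconductor, that is dragged with velocity $v>0$ over a random substrate. At zero temperature its transverse motion is modelled by the \emph{moving glass equation}
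\begin{equation}\label{eq:mg}
\partial_t u+v\,\partial_1u=\Delta u+f(x,u)+F .
\end{equation}

Here $x\in\R^d$, the structure moves along $e_1$, and $u(x,t)$ is its displacement in a perpendicular direction, in which a constant force $F$ acts. The force $f$ of the substrate is periodic in $u$, has mean zero, and is correlated in $x$ only over short distances. The equation was derived by Giamarchi and Le~Doussal \cite{GL}. It has also been proposed for charge density waves that carry a transverse current \cite{RT}. The basic question is whether there is a \emph{transverse critical force} $F_c>0$ below which $u$ stays bounded.

For $v=0$ the equation is of quenched Edwards--Wilkinson type, and there is a rigorous theory for such equations. Pinning by obstacles of one sign was proved in \cite{DDS}, pinning of curves in media with zero mean in \cite{DJS}, and ballistic motion at large forces in \cite{DS}.

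For $v>0$ we know of no rigorous result. According to \cite{GL}, weak disorder acts collectively in dimensions $d\le3$ and gives $F_c>0$ at every velocity. For disorder of variance $\eps^2$ the estimate given there is $F_c\sim(\eps^2/v)^{2/(3-d)}$ if $d<3$, and an exponentially small value if $d=3$. The prediction was supported by a functional renormalization group analysis in \cite{LG}, and again in \cite{Haga}. It was argued in \cite{BMR} that the response is linear at positive temperature, but a true threshold at zero temperature was considered possible there too. Transverse thresholds have been observed in particle simulations in finite boxes \cite{OR,FGC}.

Our aim is to decide the question for \eqref{eq:mg} in infinite volume. We use the random-phase form of the force, for which the covariance of $f(x,y)$ and $f(\bar x,\bar y)$ is a short-range function of $x,\bar x$ times a periodic function of $y-\bar y$. This is the form on which the renormalization group calculations are based. It turns out that there is no collective transverse pinning, and that the dimension three plays no role for the existence of a threshold.

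Our first model lives on $\Z^d$, with $f(x,y)=A_x\sin(y-\beta_x)$, independent amplitudes $A_x$ and independent uniform phases $\beta_x$. For two explicit constants $\lambda_*<\pi\kappa$, which grow linearly in $v$ for the upwind discretization, we prove
\[
\E(A-\pi\kappa)_+\le F_c\le\E(A-\lambda_*)_+ ,
\]
with ballistic motion above the upper bound (Theorems~\ref{th:slide} and~\ref{th:main}). So $F_c=0$ for bounded disorder and large $v$. For weak Gaussian disorder, $F_c$ is exponentially small also in the plane. If zero lies in the support of $A$, then $F_c>0$ if and only if $\P(A>\lambda_*)>0$.

The upper bound rests on the statistical tilt symmetry, which goes back to \cite{SVBO}; see \cite{DEHP} for its rigorous use in equilibrium. Because of the convective term, this symmetry turns the force $F$ into a tilt $F/v$ of the initial datum. The number $\lambda_*$ separates convective from absolute instability in the sense of \cite{HM}. Below it, perturbations may grow, but they are carried downstream, and the tilt is carried along with them. For the lower bounds we construct stationary supersolutions. As in \cite{DJS}, we make a provisional barrier grow at infinity so that it is bounded below, and we improve it by lowering it at single sites, which can only help their neighbours. To reach $\lambda_*$, single sites are replaced by arrays of bistable cubes.

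Our second model is \eqref{eq:mg} itself, with smooth bounded disorder. We show that the motion is ballistic for every $F\ne0$ as soon as $v^2>4\Lambda$, where $\Lambda$ is an explicit bound for $|\partial_uf|$ (Theorem~\ref{th:cont}). The absence of a threshold is therefore not an effect of the lattice. We make no claim about the particle systems simulated in \cite{OR,FGC}, or about the other predictions of \cite{GL}, such as the roughness of the flow channels.

\section{Discrete model on $\Z^d$}\label{sec:discrete}

Let $d\ge2$. We write $x=(x_1,x')$ and denote the maximum norm by $|x|$. For $a>b>0$ put
\begin{align*}
\cL u(x)={}&a\big(u(x-e_1)-u(x)\big)+b\big(u(x+e_1)-u(x)\big)\\
&+\sum_{i=2}^d\big(u(x+e_i)+u(x-e_i)-2u(x)\big),
\end{align*}
and $v=a-b$, so that $\cL x_1=-v$. The choices $(a,b)=(1+v,1)$ and, for $v<2$, $(a,b)=(1+\frac v2,1-\frac v2)$ are the upwind and the centred discretization of $\Delta-v\partial_1$. With $\kappa=2(a+b+2d-2)$, the operator $P=I+\cL/\kappa$ is the transition operator of a lazy random walk.

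Let $A_x\ge0$ be independent copies of a random variable $A$ with $\E A^d<\infty$. Let the phases $\beta_x$ be independent and uniform on $\R/2\pi\Z$, and independent of the amplitudes. We study
\begin{equation}\label{eq:lattice}
\partial_tu=\cL u+A_x\sin(u-\beta_x)+F,\qquad u(\cdot,0)=0 .
\end{equation}
Almost surely $A_x\le C(1+|x|)$. Exhausting $\Z^d$ by boxes therefore gives a solution that grows at most linearly in $x$ on bounded time intervals.

Uniqueness follows from the \emph{comparison principle}, which we use in the following form. Let $N(x,\cdot)$ have Lipschitz constant at most $C(1+|x|)$, and let $u$ be a subsolution and $w$ a supersolution of $\partial_tu=\cL u+N(x,u)$ in a subset of $\Z^d$. If $u\le w$ initially and outside this subset, and if $u-w\le Ce^{C|x|}$ on bounded time intervals, then $u\le w$. To prove it, add to $w$ a small multiple of $\exp(C_1(1+t)(1+|x|)+C_2t)$, with first $C_1$ and then $C_2$ large, and consider the first time of contact.

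The model has three symmetries. Adding a multiple of $2\pi$ preserves solutions. The substitution $(u,\beta,F)\mapsto(-u,-\beta,-F)$ preserves the equation. Finally, if $\phi$ depends only on the amplitudes, then $(A_x,\pm\beta_x+\phi(x))_x$ has the same law as $(A_x,\beta_x)_x$; this is the \emph{tilt symmetry}. We define
\[
F_c=\sup\Big\{F\ge0:\ \text{almost surely }\sup_{t}u(x,t)<\infty\text{ for all }x\Big\},\qquad\sup\emptyset=0 .
\]
By comparison and reflection, $u(x,\cdot)$ is bounded from both sides when $|F|<F_c$.

Exponentials satisfy $\cL e^{\theta x_1}=-\lambda(\theta)e^{\theta x_1}$, where
\[
\lambda(\theta)=a(1-e^{-\theta})+b(1-e^{\theta}),\qquad
\lambda_*:=\max_{\theta>0}\lambda(\theta)=(\sqrt a-\sqrt b)^2 .
\]
For $0<\Lambda<\lambda_*$ we define the speeds
\begin{equation}\label{eq:speeds}
c_-=\max_{\theta>0}\frac{\lambda(\theta)-\Lambda}{\theta}>0,\qquad
c_+=\min_{\theta>0}\frac{\Lambda-\lambda(-\theta)}{\theta}.
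\end{equation}
Since $\lambda(\theta)\le v\theta$, with $\lambda(\theta)\ge v\theta-(a+b)\theta^2$ for $|\theta|\le1$, we have $c_-\le v\le c_+$ and $|c_\pm-v|\le2\sqrt{(a+b)\Lambda}$.

\begin{theo}\label{th:slide}
Let $0<\Lambda<\lambda_*$ and $F>F_\Lambda:=\E(A-\Lambda)_+$. Then almost surely, for all $x$,
\[
\frac{c_-}{v}(F-F_\Lambda)\le\liminf_{t\to\infty}\frac{u(x,t)}t\le\limsup_{t\to\infty}\frac{u(x,t)}t\le\frac{c_+}{v}(F+F_\Lambda).
\]
\end{theo}

\begin{proof}
In the first two steps we assume that $A\le\Lambda$, so that $F_\Lambda=0$.

\emph{Step 1: the mean.} Let $p=F/v$, and let $u^\pm$ solve \eqref{eq:lattice} with the phases $\pm\beta_x+px_1$. Each of them has the law of $u$. As $\cL(px_1)=-F$, the functions
\[
w^+=u^+-px_1,\qquad w^-=px_1-u^-
\]
solve the same equation $\partial_tw=\cL w+A_x\sin(w-\beta_x)$. Their difference $z=w^--w^+=2px_1-u^+-u^-$ thus satisfies
\begin{equation}\label{eq:z}
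\partial_tz\le\cL z+\Lambda|z|,\qquad z(x,0)=2px_1 .
\end{equation}
Let $\theta$ be the maximizer in \eqref{eq:speeds}. The function $\frac{2p}\theta e^{\theta(x_1-c_-t)}$ satisfies the differential inequality in \eqref{eq:z} with equality, and initially it lies above $2px_1$. Hence $z(x,t)\le2p/\theta$ when $x_1=\lfloor c_-t\rfloor$. We take expectations. Since $\E u(x,t)$ does not depend on $x$, we get
\[
\E u(0,t)\ge p\,(c_-t-1-1/\theta).
\]
In the same way, with $\theta$ the minimizer in \eqref{eq:speeds}, we have $-z\le\frac{2p}\theta e^{-\theta(x_1-c_+t)}$. At $x_1=\lceil c_+t\rceil$ this gives $\E u(0,t)\le p\,(c_+t+1+1/\theta)$.

\emph{Step 2: concentration.} Let $u$ and $\bar u$ belong to two media that differ only on the hyperplane $\{x_1=n\}$. Their difference $\zeta$ vanishes initially and satisfies
\[
\partial_t\zeta\le\cL\zeta+\Lambda|\zeta|+2\Lambda\one_{\{x_1=n\}} .
\]
Let $\lambda(\theta)=\lambda_*$ and $M=2\Lambda/(\lambda_*-\Lambda)$. Then $Me^{\theta(x_1-n)}$ is a supersolution, so $\zeta\le M$ on $\{x_1\le n\}$. On $\{x_1>n\}$ the media agree, and we can compare $u$ with $\bar u+2\pi\lceil M/2\pi\rceil$ there. Thus $\zeta\le M+2\pi$ everywhere. For large $C$ the functions $2\Lambda e^{Ct\pm(x_1-n)}$ are supersolutions as well. Exchanging $u$ and $\bar u$, we find
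\[
|\zeta(0,t)|\le C\min\{1,e^{Ct-|n|}\}.
\]
The squares of these bounds, summed over $n$, are at most $C't$ for $t\ge1$. The bounded differences inequality \cite{McD}, applied to the independent hyperplanes, yields
\[
\P\big(|u(0,t)-\E u(0,t)|\ge\eta t\big)\le2e^{-2\eta^2t/C'} .
\]
Moreover $|u(\cdot,s)|\le\Lambda+F$ for $s\le1$, so comparison and periodicity give $|u(x,t+s)-u(x,t)|\le\Lambda+F+2\pi$. The Borel--Cantelli lemma along integer times, together with Step~1 and stationarity, proves the theorem for $A\le\Lambda$.

\emph{Step 3: large amplitudes.} Let $r_x=(A_x-\Lambda)_+$ and $F_\Lambda<F'<F$. We claim that there is an almost surely finite $\varrho\ge0$, depending only on the amplitudes, with
\begin{equation}\label{eq:odometer}
-\cL\varrho\ge r-F' .
\end{equation}
This is the conservation of mass argument for the divisible sandpile \cite{LMPU}. Put $\varrho_0=0$ and $\varrho_{n+1}=\big(P\varrho_n+(r-F')/\kappa\big)_+$. These fields are stationary and integrable, and they increase to a limit $\varrho$. The expression in the bracket is at least $-F'/\kappa$, and therefore
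\[
0\le\kappa\,\E\big(\varrho_{n+1}(0)-\varrho_n(0)\big)\le F_\Lambda-F'+F'\,\P\big(\varrho_{n+1}(0)=0\big).
\]
Hence $\P(\varrho(0)=0)>0$, and by ergodicity $\varrho$ vanishes somewhere. The inequality $\varrho\ge P\varrho+(r-F')/\kappa$ then shows that $\varrho$ is finite everywhere and satisfies \eqref{eq:odometer}.

By \eqref{eq:odometer}, $u+\varrho$ is a supersolution of \eqref{eq:lattice} for the amplitudes $A_x\wedge\Lambda$, the phases $\beta_x+\varrho(x)$ and the force $F-F'$. Likewise $u-\varrho$ is a subsolution for the amplitudes $A_x\wedge\Lambda$, the phases $\beta_x-\varrho(x)$ and the force $F+F'$. By the tilt symmetry the first two steps apply to both of these media. We conclude by comparison, letting $F'\downarrow F_\Lambda$.
\end{proof}

\begin{remark}\label{rem:initial}
The flat initial datum is not essential. The theorem holds for every initial datum $u_0=o(|x|)$, even one that depends on the medium, such as a pattern of flow channels of sublinear growth. By Step~3 it suffices to check this for $A\le\Lambda$. Let $\bar u$ be the solution starting from $u_0$, and let $|u_0|\le\eta|x|+C_\eta$ with $\eta\le1$. Fix $t$, and let $k$ be the least integer with $2\pi k\ge C_\eta+\eta Ct$. If $C$ is large, depending only on $a,b,d$, then comparison bounds both $u-2\pi k-\bar u$ and $\bar u-u-2\pi k$ at time $s$ by $\sum_{i,\pm}e^{\pm x_i+C(s-t)}$. Thus $\limsup_t|\bar u(x,t)-u(x,t)|/t\le C\eta$, and $\eta$ is arbitrary.
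\end{remark}

Letting $\Lambda\uparrow\lambda_*$, we obtain the following consequence.

\begin{cor}\label{cor:upper}
The motion is almost surely ballistic whenever $|F|>\E(A-\lambda_*)_+$. In particular $F_c\le\E(A-\lambda_*)_+$, and $F_c=0$ if $A\le\lambda_*$ almost surely.
\end{cor}

\section{Pinning in the discrete model}

\subsection{Setting}

To show that $F_c\ge F$, it suffices to find almost surely a function $w$ that is bounded below and satisfies
\begin{equation}\label{eq:super}
\cL w+A_x\sin(w-\beta_x)+F\le0 .
\end{equation}
Indeed, $w+2\pi k$ is non-negative for a large integer $k$, and then $u\le w+2\pi k$ for all times.

We write $\nabla_iw(x)=w(x+e_i)-w(x)$, and $\nabla^k$ for an arbitrary product of $k$ such differences. The supremum norm is $\|\cdot\|$. We use the standard bound
\begin{equation}\label{eq:smooth}
\|\nabla^kP^nh\|\le C_k(1+n)^{-k/2}\|h\| .
\end{equation}
For $k=1$ it follows by conditioning on which steps of the walk lie in $\{0,e_i\}$ and shifting a binomial distribution by one. For larger $k$ one splits $P^n$ into $k$ factors.

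The collection of $\nabla_1w$ and all $\nabla_i\nabla_jw$ is denoted by $Dw$. It determines $w$ up to an affine function of $x'$. It also determines $\cL w$, because
\begin{equation}\label{eq:LD}
\cL w(x)=-v\nabla_1w(x-e_1)+b\nabla_1^2w(x-e_1)+\sum_{i\ge2}\nabla_i^2w(x-e_i).
\end{equation}
In particular
\begin{equation}\label{eq:grad1}
\|\nabla_1w\|\le C\big(\|\cL w\|+\|\nabla^2w\|\big).
\end{equation}

Finally, $G=\kappa^{-1}\sum_{k\ge0}P^k$ is the Green function of $-\cL$. The first coordinate of the continuous time walk drifts to $-\infty$, and the expected time it spends at a level that it visits is $1/v$. Therefore
\begin{equation}\label{eq:green}
\sum_{y:\,y_1=n}G(x,y)\le\frac1v\quad\text{for all }n,\qquad
\sum_{x:\,x_1=n}G(x,y)=\frac1v\quad\text{for }n\ge y_1 .
\end{equation}

\subsection{Growth of a corrector}

The following lemma is a version, adapted to the drift, of the growth estimate for correctors in stochastic homogenization; compare \cite{PV}. We use two ergodic theorems from \cite{Kre}, both for a stationary ergodic field $h$ on $\Z^d$ with mean zero. By Hopf's theorem, $n^{-1}\sum_{k<n}P^kh(0)\to0$ almost surely. By the multiparameter theorem of Dunford and Zygmund, if $h$ is bounded, then its averages over rectangles with a corner at the origin tend to zero almost surely as the shortest side tends to infinity.

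\begin{lem}\label{lem:growth}
Let $z$ be a random function on $\Z^d$ such that $Dz$ is stationary, ergodic and integrable, with mean zero. Suppose that $\|\cL z\|\le C_0$ and $\|\nabla^3P^nz\|\le C_0(1+n)^{-1/2}$ for all $n\ge0$. Then almost surely $z(x)=o(|x_1|+|x'|^2)$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Let $\Gamma_R=\{|x_1|\le R^2,\ |x'|\le R\}$ and $K_n=n^{-1}\sum_{k=n}^{2n-1}P^k$. Since $\cL K_n=\kappa(P^{2n}-P^n)/n$, the bounds \eqref{eq:smooth} and \eqref{eq:grad1} give
\begin{equation}\label{eq:K}
\|\nabla K_nq\|\le Cn^{-1/2}\|q\|,\qquad\|DK_nq\|\le Cn^{-1}\|q\| .
\end{equation}
Fix $\Theta\ge1$ and put $n=\lceil\Theta R^2\rceil$.

We first show that $K_nz-z=o(R^2)$ uniformly on $\Gamma_R$. By \eqref{eq:LD}, the bounded field $h=(P-I)z$ is stationary and ergodic with mean zero, and $P^kz-z=\sum_{j<k}P^jh$. We have to estimate this sum for $k<2n$. Let $0<\eps<1$ and $n'=\lceil\eps^2R^2\rceil$, and let $\bar h(x)$ be the average of $h$ over $x+\Gamma_{\eps^2R}$. Replacing $h$ by $K_{n'}h$ changes the sum by at most $Cn'$, by telescoping. By \eqref{eq:K} we also have $\|K_{n'}(h-\bar h)\|\le C\eps$. So for large $R$,
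\[
\Big\|\sum_{j<k}P^jh-\sum_{j<k}P^jK_{n'}\bar h\Big\|\le C\Theta\eps R^2 .
\]
Every rectangle is a signed sum of $2^d$ rectangles with a corner at the origin. Hence $\bar h\to0$ uniformly on $\Gamma_{MR}$ as $R\to\infty$, for fixed $M$ and $\eps$. If $M$ is large, then by Chebyshev's inequality the walk started in $\Gamma_R$ lies in $\Gamma_{MR}$ at any given time before $2n+2n'$ with probability at least $1-C\Theta/M^2$. The claim follows on letting first $R\to\infty$, then $M\to\infty$ and $\eps\to0$.

Next we show that $Z=K_nz$ is almost affine. Applying \eqref{eq:grad1} to $\nabla P^kz$ and using the hypotheses, we get $\|\nabla DP^kz\|\le C(1+k)^{-1/2}$. Hence $\|\nabla DZ\|\le Cn^{-1/2}$, and splitting $P^k$ into two factors gives $\|\nabla^2DZ\|\le C/n$. By \eqref{eq:K} also $\|\cL DZ\|=\|DK_n\cL z\|\le C/n$. So \eqref{eq:grad1} yields $\|\nabla_1DZ\|\le C/n$, and
\[
\sup_{\Gamma_R}|DZ-DZ(0)|\le C\big(Rn^{-1/2}+R^2/n\big)\le C\Theta^{-1/2}.
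\]
Moreover $DZ(0)=K_nDz(0)\to0$ by Hopf's theorem. Summing increments first in $x'$ and then in $x_1$, we see that on $\Gamma_R$ the function $Z$ is within $(C\Theta^{-1/2}+o(1))R^2$ of an affine function of $x'$.

As $\Theta$ was arbitrary, there are affine functions $\ell_k$ of $x'$ with $z-\ell_k=o(4^k)$ on $\Gamma_{2^k}$. The constant terms of $\ell_{k+1}$ and $\ell_k$ differ by $o(4^k)$, and their slopes by $o(2^k)$. Summation over $k$ gives $\ell_k=o(4^k)$ on $\Gamma_{2^k}$.
\end{proof}

\subsection{Barriers in a reference medium}

We will replace the parts of the medium that cause pinning by forces that do not depend on $u$. The next result shows that only the mean of these forces matters.

\begin{prop}\label{prop:barrier}
Let $(B_x,g_x)$ be a stationary ergodic field with $|B_x|,|g_x|\le M$, where $M\ge1$, and suppose that it is independent of the phases. For every $\delta\in(0,1)$ there is a constant $c\le\E g_0$ such that almost surely there exists $w\ge0$ with
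\[
\big|\cL w+B_x\sin(w-\beta_x)+g_x-c\big|\le\delta,\qquad\|\nabla^3w\|\le CM .
\]
The constant $C$ depends only on $a,b,d$.
\end{prop}

\begin{proof}
For $0<m\le1$ let $G_m=(m-\cL)^{-1}=\sum_k\kappa^k(\kappa+m)^{-k-1}P^k$. Let $w_m$ be the minimal bounded solution of
\[
(m-\cL)w=B_x\sin(w-\beta_x)+g_x .
\]
It is obtained by monotone iteration from $-2M/m$ and is stationary. Denote the right-hand side at $w_m$ by $h_m$, so that $w_m=G_mh_m$ and $\|h_m\|\le2M$.

If $g=0$, the minimal solution has non-positive mean, because its negative is the maximal solution for the phases $-\beta$. In general, $w_m-G_mg$ is the minimal solution for $g=0$ and the phases $\beta-G_mg$. Given $(B,g)$, these are again independent and uniform. Therefore
\begin{equation}\label{eq:mean}
\E h_m(0)=m\,\E w_m(0)\le\E g_0 .
\end{equation}
From \eqref{eq:smooth} we obtain, uniformly in $m$,
\begin{equation}\label{eq:third}
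\|\nabla^3P^nw_m\|\le CM(1+n)^{-1/2},\qquad\|\nabla(mw_m)\|\le CM\sqrt m .
\end{equation}
The Fourier symbol of $m-\cL$ at $k\in[-\pi,\pi]^d$ has modulus at least a constant times $|k_1|+|k|^2$. The spectral theorem for the stationary field $h_m$ thus gives $\E|Dw_m(0)|^2\le CM^2$.

Subtract from $w_m$ the affine function of $x'$ with coefficients in $2\pi\Z$ that brings $w_m(0)$ and $\nabla_iw_m(0)$, $i\ge2$, into $[0,2\pi)$. This changes neither $Dw_m$ nor $w_m$ modulo $2\pi$. The normalized functions are tight in the product topology. Along a sequence $m\to0$ they converge in law, jointly with $(B,g,\beta)$, to a function $w_0$. The field
\[
\xi=(B,\ g,\ \beta,\ w_0\bmod2\pi,\ Dw_0)
\]
is stationary, and $Dw_0$ is square integrable. Put $h=B\sin(w_0-\beta)+g$. By \eqref{eq:third}, $\cL w_0+h$ is constant in $x$, and $w_0$ satisfies the first bound in \eqref{eq:third}. By \eqref{eq:mean}, $\E h(0)\le\E g_0$.

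The medium $(B,g,\beta)$ is ergodic, so it has its original law in almost every ergodic component of $\xi$. Passing to a suitable component, we may assume in addition that $\xi$ is ergodic. Let $c=\E h(0)\le\E g_0$, and define the deterministic polynomial
\[
Q(x)=x_1\,\E\nabla_1w_0(0)+\tfrac12\sum_{i,j\ge2}x_ix_j\,\E\nabla_i\nabla_jw_0(0).
\]
Since $\nabla_1w_0$ is stationary, $\E\nabla_j\nabla_1w_0=0$ for all $j$. Hence $z=w_0-Q$ has $\E Dz=0$. By \eqref{eq:LD} and ergodicity, the constant $\cL z+h$ equals $c$. Lemma~\ref{lem:growth} applies to $z$.

Now let $\phi=\frac\delta\kappa(|x_1|+x_2^2+\dots+x_d^2)$, so that $\|\cL\phi\|\le\delta$. By the lemma, $z+\phi$ is bounded below. For a large integer $k$, the function $w=z+\phi+2\pi k$ has the required properties for the phases $\beta+\phi-Q$. As $\phi-Q$ is deterministic, the medium with these phases has the original law. The set of media that admit such a $w$ is analytic, hence measurable, and so it has probability one.
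\end{proof}

\subsection{Strong sites}

A single site with a large amplitude acts as an obstacle, whatever its phase.

\begin{prop}\label{prop:strong}
We have $F_c\ge\E(A-\pi\kappa)_+$.
\end{prop}

\begin{proof}
Call $x$ strong if $A_x>\pi\kappa$. For $M\ge\max\{\pi\kappa,1\}$ put
\[
B_x=A_x\one_{\{A_x\le\pi\kappa\}},\qquad g_x=-\min\{(A_x-\pi\kappa)_+,M\}.
\]
If $F<-\E g_0$, then Proposition~\ref{prop:barrier} provides $w\ge0$ with $\cL w+B\sin(w-\beta)+g+F\le0$. At each strong site we lower $w$ by less than $2\pi$, to a value at which $\sin(\cdot-\beta_x)=-1$. At the other sites $\cL w$ does not increase. At a strong site it increases by at most $\pi\kappa$, and $\pi\kappa-A_x\le g_x$. The new function thus satisfies \eqref{eq:super}. It remains to let $M\to\infty$.
\end{proof}

\subsection{Inside an unstable cube}

An amplitude just above $\lambda_*$ has no such effect at a single site. On a large cube, however, it can create two equilibria. On average over the phases, the lower one pulls downwards.

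\begin{lem}\label{lem:cube}
Let $\alpha>\lambda_*$. There are a cube $U=\{1,\dots,\ell\}^d$, a number $s>0$ and a measurable family of functions $\sigma^\gamma$, indexed by $\gamma\in(\R/2\pi\Z)^U$, such that
\[
\sigma^\gamma=\alpha\one_U\sin(G\sigma^\gamma-\gamma),\qquad\E\sum_x\sigma^\gamma(x)=-s\quad\text{for uniform }\gamma .
\]
\end{lem}

\begin{proof}
Let $\varphi(x)=(a/b)^{x_1/2}\prod_i\sin\frac{\pi x_i}{\ell+1}$ on $U$, and $\varphi=0$ elsewhere. Then $\cL\varphi\ge0$ outside $U$, and $-\cL\varphi=\lambda_U\varphi$ in $U$, where
\[
\lambda_U=a+b-2\sqrt{ab}\cos\tfrac\pi{\ell+1}+2(d-1)\big(1-\cos\tfrac\pi{\ell+1}\big).
\]
As $\lambda_U\to\lambda_*$ for $\ell\to\infty$, we can fix $\ell$ with $\lambda_U<\alpha$.

The equation $\cL\psi+\alpha\one_U\sin(\psi-\gamma)=0$ has the subsolution $-\alpha G\one_U$ and the supersolution $\alpha G\one_U$. Monotone iteration gives a minimal solution $\psi_-$ and a maximal solution $\psi_+$ between them. Put $\sigma_\pm=\alpha\one_U\sin(\psi_\pm-\gamma)$. The function $\psi_\pm-G\sigma_\pm$ is invariant under $P$ and dominated by $2\alpha G\one_U$. Since $P^nG\one_U\to0$, we have $\psi_\pm=G\sigma_\pm$. By \eqref{eq:green},
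\begin{equation}\label{eq:flux}
\sum_x(\sigma_+-\sigma_-)(x)=v\sum_{x:\,x_1=\ell}(\psi_+-\psi_-)(x)\ge0 .
\end{equation}
Fix a small $\tau>0$. As $\lambda_U<\alpha$, for all $\gamma$ close enough to zero $\tau\varphi$ is a subsolution and $-\tau\varphi$ is a supersolution. For these $\gamma$ we get $\psi_+\ge\tau\varphi$ and $\psi_-\le-\tau\varphi$, so that \eqref{eq:flux} is strictly positive. Reflection gives $\sigma_-(-\gamma)=-\sigma_+(\gamma)$. Hence $\E\sum\sigma_-=-\frac12\E\sum(\sigma_+-\sigma_-)<0$, and we take $\sigma^\gamma=\sigma_-$.
\end{proof}

\subsection{Averaging over many cubes}

The barrier decides which relative phases a cube sees, and we have no control over this. We therefore use so many cubes that the average in Lemma~\ref{lem:cube} is approximately attained for all admissible barriers at once. Write $\Box_R=[-R,R]^d\cap\Z^d$.

\begin{lem}\label{lem:trap}
Let $\alpha>\lambda_*$ and $C_1>0$. There are an integer $R$, a non-empty set $S\subset\Box_R$, numbers $\delta_0\in(0,1)$ and $\eta_1\in(0,\alpha/2)$, and a function $\hat g$ on $\Box_R$ that depends only on the phases in $S$, such that $|\hat g|\le\delta_0$, $\E\sum_x\hat g(x)\le-1$, and the following holds. Suppose that
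\begin{equation}\label{eq:pattern}
|A_x-\alpha|\le\eta_1\ \text{ on }S,\qquad A_x\le\eta_1\ \text{ on }\Box_R\setminus S .
\end{equation}
Let $w$ be any function with $\|\nabla^3w\|\le C_1$ and $|\cL w-c|\le2\delta_0$ on $\Box_R$ for some constant $c$. Then there is a function $\Psi$, bounded by a deterministic constant, such that $\Psi$ and $\cL\Psi$ vanish outside $\Box_R$ and
\[
\cL\Psi+A_x\sin(w+\Psi-\beta_x)\le\hat g\quad\text{on }\Box_R .
\]
\end{lem}

\begin{proof}
Take $U$, $\ell$ and $s$ from Lemma~\ref{lem:cube}, and put $\eta=s/(2|U|)$, $\alpha'=\alpha+\eta$ and $\eta'=\eta/(4\alpha)$. We choose the remaining scales one after the other.

\emph{Spacing of the cubes.} By \eqref{eq:green} there is an integer $\rho>\ell$ with
\begin{equation}\label{eq:spacing}
\alpha'\sum_{|y_1|<\ell,\ |y_2|>\rho-\ell}G(0,y)\le\eta' .
\end{equation}
Let $z_j=j\rho e_2$ for $0\le j<N$, and $S=\bigcup_j(z_j+U)$. Then $S\subset[0,L]^d$ with $L=N\rho$.

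\emph{Number of cubes.} Let $\cQ$ be the set of polynomials
\[
Q(x)=\sum_{k_1+\dots+k_d\le3}q_k\prod_i\binom{x_i}{k_i},\qquad q_k\in\tfrac{2\pi}J\Z\cap[0,2\pi),
\]
where $J=\lceil2\pi(d+1)^3L^3/\eta'\rceil$. Then $\log|\cQ|\le C\log N$ for $N\ge2$. Suppose that
\begin{equation}\label{eq:fourth}
|\nabla^4w|\le\eta'(dL)^{-4}\quad\text{on }[0,L]^d .
\end{equation}
Summing differences four times shows that on $[0,L]^d$ the function $w$ is within $\eta'$ of its cubic Newton polynomial at the origin. The binomial coefficients are integers. So, modulo $2\pi$, $w$ is within $2\eta'$ of some $Q\in\cQ$ there.

For $Q\in\cQ$ and $x\in U$ put $\gamma_j(x)=\beta_{z_j+x}-Q(z_j+x)-\eta G\one_U(x)$, and define
\[
\sigma_Q=\sum_{j<N}(\sigma^{\gamma_j}+\eta\one_U)(\cdot-z_j),\qquad\mu=\max_{Q\in\cQ}\sum_x\sigma_Q(x).
\]
We have $|\sigma_Q|\le\alpha'$. For fixed $Q$ the $\gamma_j$ are independent and uniform, so $\sum_x\sigma_Q(x)$ is a sum of $N$ independent bounded variables with mean $-s/2$. Hoeffding's inequality and a union bound give $\E\mu\le-Ns/2+C\sqrt{N\log N}$. We fix $N$ such that $\E\mu\le-2$.

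\emph{Regularity of the barrier.} We have $w=P^nw-\kappa^{-1}\sum_{k<n}P^k\cL w$. If $R\ge L+n+4$, then \eqref{eq:smooth} and the assumptions on $w$ imply
\[
|\nabla^4w|\le CC_1n^{-1/2}+Cn\delta_0\quad\text{on }[0,L]^d .
\]
We fix first $n$ and then $\delta_0$ so that this gives \eqref{eq:fourth}.

\emph{Size of the box.} For an integer $T$ let $R=L+n+4+T$, and define on $\Box_R$
\[
\hat g(x)=\mu P^T(x,0)+\alpha'\sum_{y\in S}\big|P^T(x,y)-P^T(x,0)\big|+\eta_1 .
\]
By \eqref{eq:smooth}, the first two terms tend to zero uniformly as $T\to\infty$, and so does the sum over $x$ of the second one. The sum over $x$ of the first one is $\mu$. We choose $T$ large and then $\eta_1$ small, so that $|\hat g|\le\delta_0$ and $\E\sum\hat g\le-1$. We also require of $T$ that
\begin{equation}\label{eq:trunc}
\alpha'\kappa^{-1}\sum_{k\ge T}P^k\one_S\le\eta'\quad\text{on }S .
\end{equation}

Now let $w$ be given, choose $Q$ as described after \eqref{eq:fourth}, and put
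\[
\Psi=\kappa^{-1}\sum_{k<T}P^k\sigma_Q,\qquad\text{so that}\qquad\cL\Psi=P^T\sigma_Q-\sigma_Q .
\]
Both functions vanish outside $\Box_R$, and $|\Psi|\le\alpha'T/\kappa$. At a point $z_j+x$ with $x\in U$, the argument $w+\Psi-\beta$ differs from $G\sigma^{\gamma_j}(x)-\gamma_j(x)$, modulo $2\pi$, by at most $4\eta'=\eta/\alpha$. Of this error, $2\eta'$ comes from the choice of $Q$, $\eta'$ from \eqref{eq:trunc}, and $\eta'$ from the other cubes, by \eqref{eq:spacing}. Hence $\alpha\sin(w+\Psi-\beta)\le\sigma_Q$ on $S$. With \eqref{eq:pattern} we get $A\sin(w+\Psi-\beta)\le\sigma_Q+\eta_1$ on all of $\Box_R$. Therefore
\[
\cL\Psi+A\sin(w+\Psi-\beta)\le P^T\sigma_Q+\eta_1\le\hat g .\qedhere
\]
\end{proof}

\subsection{Putting the pieces together}

We can now state the main result for the lattice.

\begin{theo}\label{th:main}
For every $d\ge2$ the critical force of \eqref{eq:lattice} satisfies
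\[
\E(A-\pi\kappa)_+\le F_c\le\E(A-\lambda_*)_+ .
\]
If zero belongs to the support of $A$, then $F_c>0$ if and only if $\P(A>\lambda_*)>0$.
\end{theo}

\begin{proof}
The two bounds are Proposition~\ref{prop:strong} and Corollary~\ref{cor:upper}. It remains to prove that $F_c>0$ if the support of $A$ contains zero and some $\alpha>\lambda_*$. By the lower bound we may assume that $A\le M:=\max\{\pi\kappa,1\}$. We apply Lemma~\ref{lem:trap}, with $C_1$ equal to the bound $CM$ of Proposition~\ref{prop:barrier}.

Call $z$ a \emph{centre} if the amplitudes $(A_{z+x})_x$ satisfy \eqref{eq:pattern} with $\Box_{3R}$ in place of $\Box_R$. This event has a probability $q>0$. If $z$ and $\bar z$ are centres with $|z-\bar z|\le2R$, then $\bar z+S\subset z+\Box_{3R}$. As $\eta_1<\alpha/2$, this forces $\bar z+S\subset z+S$, and hence $\bar z=z$. So the boxes $z+\Box_R$ around the centres are disjoint.

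Outside these boxes let $B_x=A_x$ and $g_x=0$. In the box around a centre $z$ let $B_x=0$ and $g_x=\hat g(x-z)$, computed from the phases in $z+S$. The field $(B,g)$ is stationary and ergodic. Since the centres depend only on the amplitudes, $\E g_0=q\,\E\sum\hat g\le-q$. The phases inside the boxes do not enter the term $B\sin(w-\beta)$. If we replace them there by fresh independent phases, the resulting phase field is independent of $(B,g)$. So Proposition~\ref{prop:barrier} applies, and we use it with $\delta=\min\{\delta_0,q/2\}$.

The function $w$ that it provides satisfies $|\cL w-c|\le2\delta_0$ in every box. In each box we add to $w$ the function $\Psi$ of Lemma~\ref{lem:trap}, and we call the result $\tilde w$. It is bounded below, and at every site
\[
\cL\tilde w+A\sin(\tilde w-\beta)\le\cL w+B\sin(w-\beta)+g\le c+\delta\le-q/2 .
\]
This is \eqref{eq:super} with $F=q/2$.
\end{proof}

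The Gaussian force $f(x,y)=\eps(\xi_x\cos y+\xi'_x\sin y)$, with independent standard normal coefficients, has covariance $\eps^2\delta_{x\bar x}\cos(y-\bar y)$. It is of our form, with $\P(A>t)=e^{-t^2/2\eps^2}$.

\begin{cor}
For Gaussian disorder of strength $\eps$, in every dimension $d\ge2$,
\[
\int_{\pi\kappa}^\infty e^{-t^2/2\eps^2}\,dt\le F_c\le\frac{\eps^2}{\lambda_*}\,e^{-\lambda_*^2/2\eps^2}.
\]
In particular, $\log(1/F_c)$ is of order $\eps^{-2}$ as $\eps\to0$, and $F_c$ is not of order $\eps^4$ for $d=2$.
\end{cor}

\section{Continuum model}

\subsection{Setting}

We return to \eqref{eq:mg} on $\R^d$, with $u(\cdot,0)=0$ and
\[
f(x,y)=\sum_{z\in\Z^d}\chi(x-z)\,A_z\sin(y-\beta_z).
\]
Here $\chi\ne0$ is a smooth function supported in the ball of radius $r$ around the origin; the supports of its translates may overlap. The amplitudes and phases are as in Section~\ref{sec:discrete}, and we assume that $A\le A_{\max}$ for a constant $A_{\max}>0$. Both $|f|$ and $|\partial_yf|$ are then bounded by
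\[
\Lambda=A_{\max}\sup_x\sum_z|\chi(x-z)| .
\]
There is a unique solution that is bounded on bounded time intervals. The classical comparison principle holds for functions of at most exponential growth, in $\R^d$ and in half-spaces.

\subsection{Linear response}

The tilt symmetry is no longer exact, since a tilt is not constant on the support of $\chi$. The error is proportional to the tilt, and we can pay for it with a fixed fraction of the force.

\begin{theo}\label{th:cont}
Let $v>2\sqrt\Lambda$. For every $F>0$ and every $x\in\R^d$, almost surely
\[
\liminf_{t\to\infty}\frac{u(x,t)}t\ge\frac{v-2\sqrt\Lambda}{v+r\Lambda}\,F .
\]
If in addition $v>r\Lambda$, then almost surely
\[
\limsup_{t\to\infty}\frac{u(x,t)}t\le\frac{v+2\sqrt\Lambda}{v-r\Lambda}\,F .
\]
\end{theo}

\begin{proof}
Now $\cL=\Delta-v\partial_1$ and $\lambda(\theta)=v\theta-\theta^2$. Thus $\lambda_*=v^2/4>\Lambda$, and \eqref{eq:speeds} gives $c_\pm=v\pm2\sqrt\Lambda$, attained at $\theta=\sqrt\Lambda$. For $p>0$ let $u^\pm$ be the solutions for the phases $\pm\beta_z+pz_1$. Each has the law of $u$. Put $w^+=u^+-px_1$ and $w^-=px_1-u^-$. Since $|x_1-z_1|\le r$ on the support of $\chi(\cdot-z)$,
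\[
\big|\partial_tw^\pm-\cL w^\pm-f(x,w^\pm)\mp(F-vp)\big|\le pr\Lambda .
\]
For $p=F/(v+r\Lambda)$, the function $w^+$ is therefore a supersolution and $w^-$ a subsolution of \eqref{eq:mg} with zero force. So $w^--w^+$ satisfies \eqref{eq:z}, and it is at most $2p/\theta$ where $x_1\le c_-t$. We evaluate it at the translate of $x$ by a multiple of $e_1$ in $\Z^d$ whose first coordinate lies in $(c_-t-1,c_-t]$. By stationarity under $\Z^d$,
\[
\E u(x,t)\ge p\,(c_-t-1-1/\theta).
\]
For $p=F/(v-r\Lambda)$ the roles of $w^+$ and $w^-$ are exchanged, and we obtain $\E u(x,t)\le p\,(c_+t+1+1/\theta)$.

For the concentration, we change the variables $(A_z,\beta_z)$ with $z_1=n$. This changes $f$ by at most $2\Lambda$, and only where $|x_1-n|\le r$. With $M=2\Lambda/(\lambda_*-\Lambda)$, comparison bounds the difference of the two solutions by $Me^{v(x_1-n+r)/2}$. It is thus at most $Me^{vr}$ on $\{x_1\le n+r\}$. By periodicity and comparison in the complementary half-space, it is at most $Me^{vr}+2\pi$ everywhere. It is also bounded by $2\Lambda e^{r+Ct\pm(x_1-n)}$. These are the bounds used in Step~2 of the proof of Theorem~\ref{th:slide}, and the same argument gives $u(x,t)-\E u(x,t)=o(t)$ almost surely.
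\end{proof}

\begin{remark}
By reflection the corresponding bounds hold for $F<0$, so the transverse critical force is zero for all $v>2\sqrt\Lambda$. As $v\to\infty$, both bounds tend to $F$, which is the speed in the absence of disorder.
\end{remark}

\end{document}
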